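\documentclass{amsart}
\usepackage{amssymb, amsmath}
\renewcommand{\baselinestretch}{1.1}

\title{Totally ramified cyclic extensions of complete discrete valuation fields in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\alg}{{\rm alg}}
\newcommand{\ur}{{\rm ur}}
\newcommand{\ins}{{\rm ins}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}

\begin{document}

\begin{abstract}
Let $K$ be a complete discrete valuation field of mixed characteristic $(0,p)$, with arbitrary residue field, and let $k$ be its field of constants. Kurihara conjectured that if $e(K|k)>1$ then the totally ramified cyclic $p$-extensions of $K$ have bounded degree.

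We settle this conjecture. It is true when the residue field is separably closed, and false in general. The degrees are unbounded if and only if $K$ is almost standard, i.e.\ some finite unramified extension of $K$ has a uniformizer algebraic over $k$. For all other fields we give an explicit bound, and we also bound the different of every totally ramified abelian extension.

The proof rests on the inequality
$$v(\partial y)\geq v(y)-3v(e(K))-7,$$
which we establish for every derivation $\partial$ of $\OO_K$ and every $y$ in the maximal abelian extension of $K$. It allows us to write norms in terms of ghost components of Witt vectors.
\end{abstract}

\maketitle

\section{Introduction}

If $K$ is a complete discrete valuation field then $\OO_K$ is its valuation ring and $F_K$ its residue field. In this paper $K$ has characteristic $0$ and $F_K$ has characteristic $p$. Nothing else is assumed about $F_K$, and $p=2$ is allowed. We normalize the valuation $v$ of the algebraic closure $K^\alg$ by $v(p)=1$. We write $e(L|K)$ for the ramification index of an extension and $e(K)$ for the absolute ramification index. If $L/K$ is finite then $f_\ins(L/K)$ is the inseparable degree of $F_L/F_K$ and $\delta(L/K)$ is the valuation of the different. We call $L/K$ totally ramified if $e(L|K)=[L:K]$, and unramified if $F_L/F_K$ is separable of degree $[L:K]$.

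Let $\kappa=\bigcap_nF_K^{p^n}$. The ring of Witt vectors $W(\kappa)$ embeds canonically in $\OO_K$. The algebraic closure $k$ of $W(\kappa)[1/p]$ in $K$ is the {\em field of constants} of $K$. It is a finite totally ramified extension of $W(\kappa)[1/p]$.

When $e(K|k)=1$, the totally ramified $\ZZ_p$-extensions of $k$ stay totally ramified over $K$. Other fields behave differently. In [K1] Kurihara divided the fields $K$ into two types, according to the torsion of the completed module of differentials of $\OO_K$. In terms of derivations, $K$ is of type II if some derivation of $\OO_K$ sends a uniformizer to a unit, and of type I otherwise. He proved that the totally ramified cyclic $p$-extensions of a field of type II have bounded degree. In [K2, \S 12.2] he proposed the following.
\medskip

{\bf Conjecture.} {\em If $e(K|k)>1$ then there is $c=c(K)$ such that $K$ has no totally ramified cyclic extension of degree $p^n$ with $n>c$.}
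\medskip

Besides [K1], the closest earlier result is Miki's theorem [Mi], which describes the $\ZZ_p$-extensions of $K$ in terms of $\ZZ_p$-extensions of $k$ and unramified ones. It does not apply to a finite cyclic extension that lies in no $\ZZ_p$-extension. We know of no earlier result that covers all fields of type I.

The answer involves a notion from the theory of elimination of wild ramification (see [KZ]).

\begin{definition}
$K$ is {\em almost standard} if some finite unramified extension of $K$ has a uniformizer that is algebraic over $k$.
\end{definition}

In this paper we prove that $K$ has totally ramified cyclic extensions of degree $p^n$ for all $n$ if and only if it is almost standard (Theorem 5.4). So the conjecture is true if $F_K$ is separably closed. For arbitrary $F_K$ it is false as stated, even when $e(K|k)=p$, and its exceptions are exactly the almost standard fields with $e(K|k)>1$.

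The bound is explicit. By a theorem of Epp there is a finite Galois extension $l/k$ with $e(Kl|l)=1$. Let $s=\lceil\log_pe(l)\rceil$. If $K$ is not almost standard then every totally ramified cyclic extension of degree $p^n$ has
$$n\leq 6s+8.$$
There are examples with $n\geq s-1$ and $s$ arbitrarily large. More generally, if $K$ is not almost standard then every finite abelian extension $L/K$ with $\delta(L/K)\geq 5s+8$ has an inseparable residue extension (Theorem 5.1).
\medskip

{\bf Idea of the proof}

We show in \S 2 that a derivation $\partial$ of $\OO_K$ remains bounded on the whole maximal abelian extension of $K$. If $x=\N_{L/K}y$ then $\partial x/x=\Tr_{L/K}(\partial y/y)$. So when $L/K$ is abelian with large different, all the derivatives of $x$ are highly divisible by $p$. In \S 4 we deduce that the coordinates of $x$ in $Kl$ are ghost components of long Witt vectors. The inertia group of $Kl/K$ hardly moves such elements, and this restricts $v(x)$. When $L/K$ is totally ramified we may take for $x$ a uniformizer of $K$, and the restriction says that $K$ is almost standard.

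\section{Derivations on abelian extensions}

Throughout this section $\partial:\OO_K\to\OO_K$ is a derivation and $a=v(e(K))$. The derivation $\partial$ extends uniquely to $K^\alg$. The extension commutes with $G_K=\Gal(K^\alg/K)$ and kills the roots of unity.

Recall that $\OO_K$ contains a Cohen ring $C$, i.e.\ a complete discrete valuation ring with uniformizer $p$ and residue field $F_K$. If $\pi$ is a uniformizer of $K$ then $\OO_K=C[\pi]$, and $\pi$ is a root of an Eisenstein polynomial of degree $e(K)$ over $C$.

\begin{lemma}
Let $\zeta$ be a root of unity whose order is either a power of $p$ or prime to $p$.

(i) We have $p^{a+1}\OO_{K(\zeta)}\subseteq\OO_K[\zeta]$.

(ii) For every $b\in K(\zeta)$ we have $v(\partial b)\geq v(b)-a-2$.
\end{lemma}

\begin{proof}
(i) If the order is prime to $p$ then $\OO_{K(\zeta)}=\OO_K[\zeta]$. Suppose that it is a power of $p$ and $\zeta\neq1$. Then $\zeta-1$ is a root of an Eisenstein polynomial over $C$, so $C[\zeta]$ is the valuation ring of $E=C[1/p](\zeta)$. Let $f$ and $h$ be the minimal polynomials of $\pi$ over $C[1/p]$ and over $E$. Since $K(\zeta)=E(\pi)$, we have
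$$h'(\pi)\OO_{K(\zeta)}\subseteq C[\zeta][\pi]=\OO_K[\zeta]$$
by [S1, III, \S 6]. Since $h$ divides $f$, we have $v(h'(\pi))\leq v(f'(\pi))$. The nonzero terms of $f'(\pi)$ have distinct valuations modulo $\ZZ$. Hence, with $e=e(K)$, we get $v(f'(\pi))\leq v(e\pi^{e-1})<a+1$.

(ii) After multiplying $b\neq0$ by a power of $p$ we may assume that $0\leq v(b)<1$. Since $\partial$ preserves $\OO_K[\zeta]$, (i) gives $v(\partial b)\geq-a-1$.
\end{proof}

Put $K_n=K(\mu_{p^n})$. The image of $G_{K(\mu_{2p})}$ under the cyclotomic character is a nontrivial closed subgroup of $1+2p\ZZ_p$. So it equals $1+p^r\ZZ_p$, where $r\geq1$, and $r\geq2$ if $p=2$. We have $K_r=K(\mu_{2p})$. Now $p^{r-1}$ divides $e(K_r)$, which divides $e(K)[K_r:K]$, and $[K_r:K]$ divides $2(p-1)$ for odd $p$ and divides $2$ for $p=2$. Therefore $r\leq a+2$.

The next lemma is an integral form of Tate's theorem that the cyclotomic twist has no invariants. As in [T, \S 3], the proof uses normalized traces.

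\begin{lemma}
Let $n\geq r$, let $\zeta$ be a primitive $p^n$th root of unity and let $\beta\in\ZZ$. Assume that $\theta\in K_n$ satisfies $v(\gamma\theta-m\theta)\geq-\beta$ whenever $\gamma\in\Gal(K_n/K)$, $m\in\ZZ$ and $\gamma\zeta=\zeta^m$. Then $v(\theta)\geq-\beta-2a-3$.
\end{lemma}

\begin{proof}
For $r\leq j\leq n$ let $R_j=p^{j-n}\Tr_{K_n/K_j}$. This map is $K$-linear and commutes with $\Gal(K_n/K)$. It fixes $\mu_{p^j}$ and kills the other elements of $\mu_{p^n}$. So it preserves $\OO_K[\zeta]$, and by Lemma 2.1(i) it sends $\OO_{K_n}$ into $p^{-a-1}\OO_{K_n}$.

We write $\theta=\theta_r+\cdots+\theta_n$, with $\theta_r=R_r\theta$ and $\theta_j=(R_j-R_{j-1})\theta$ for $j>r$. For all $\gamma,m$ as in the statement we get
$$v(\gamma\theta_j-m\theta_j)\geq-\beta-a-1.\eqno(1)$$

Take first $m=1+p^r$. The corresponding $\gamma$ fixes $\theta_r$, so $v(\theta_r)\geq-\beta-a-1-r$.

If $j>r$ take $m=1+p^{j-1}$. The corresponding $\gamma$ restricts to a generator of $\Gal(K_j/K_{j-1})$, which has order $p$. Since $\theta_j\in K_j$ has trace zero to $K_{j-1}$, we have $\sum_{i=0}^{p-1}\gamma^i\theta_j=0$. By adding the inequalities (1) for the pairs $(\gamma^i,m^i)$ we get
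$$v((1+m+\cdots+m^{p-1})\theta_j)\geq-\beta-a-1.$$
But $1+m+\cdots+m^{p-1}\equiv p\pmod{p^2}$. (For $p=2$ we use $j-1\geq2$.) Hence $v(\theta_j)\geq-\beta-a-2$. Since $1\leq r\leq a+2$, the lemma follows.
\end{proof}

\begin{lemma}
Let $\lambda\geq0$ be an integer. Let $A_\lambda$ be the set of all $y\in K^\alg$ for which the sequence $v(\partial^my)+m\lambda$, $m\geq0$, is bounded below. Then $A_\lambda$ is a field containing $K$ and all roots of unity. For every $y\in A_\lambda$ we have $v(\partial y)\geq v(y)-\lambda-2$.
\end{lemma}

\begin{proof}
By the Leibniz rule $A_\lambda$ is a ring. It contains $K$ and the roots of unity. Being algebraic over $K$, it is a field.

For $y\in A_\lambda$ consider the Taylor series
$$T(y)=\sum_{m\geq0}\frac{\partial^my}{m!}\,p^{m(\lambda+2)}Z^m.$$
Since $v(m!)\leq m$, its coefficients tend to $0$. Let $w(y)$ be the minimum of their valuations. The map $T$ is an injective morphism of rings, so by the Gauss lemma $w$ is a valuation on $A_\lambda$.

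If $y\in K^\times$ then $v(\partial^my)>v(y)-1$ for all $m$. So for $m\geq1$ the coefficient of $Z^m$ has valuation $>v(y)-1+m(\lambda+1)\geq v(y)$. Thus $w=v$ on $K$. Since $K$ is complete, $w=v$ on $A_\lambda$. The coefficient of $Z$ now gives $v(\partial y)+\lambda+2\geq v(y)$.
\end{proof}

\begin{theorem}
If $y$ belongs to an abelian extension of $K$ then
$$v(\partial y)\geq v(y)-3a-7.$$
\end{theorem}

\begin{proof}
Let $\lambda=3a+5$. By Lemma 2.3 it suffices to prove that $A_\lambda$ contains every cyclic extension $L/K$ whose degree is a power of $p$ or prime to $p$. In both cases we find a root of unity $\zeta$ as in Lemma 2.1 and an element $\alpha\neq0$ such that
$$L\subseteq K(\zeta,\alpha),\qquad\theta:=\partial\alpha/\alpha\in K(\zeta),\qquad v(\theta)\geq-\lambda.\eqno(2)$$
This is enough. Indeed, $\partial^m\alpha=b_m\alpha$, where $b_0=1$ and $b_{m+1}=\partial b_m+\theta b_m\in K(\zeta)$. By Lemma 2.1(ii) we have $v(b_m)\geq-m\lambda$, so $\alpha\in A_\lambda$.

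{\em Case 1.} The degree $d$ of $L/K$ is prime to $p$. Take $\zeta$ of order $d$. By Kummer theory $L(\zeta)=K(\zeta,\alpha)$ with $b=\alpha^d\in K(\zeta)^\times$. Then $\theta=d^{-1}\partial b/b$, and (2) follows from Lemma 2.1(ii).

{\em Case 2.} The degree is a power of $p$. Take $n\geq r$ such that $L$ is cut out by a character $\chi:G_K\to\ZZ/p^n\ZZ$, and take $\zeta$ of order $p^n$. By Hilbert's Theorem 90 there is $\alpha\neq0$ with $\tau\alpha=\zeta^{\chi(\tau)}\alpha$ for all $\tau\in G_{K_n}$. Then $LK_n=K_n(\alpha)$. Also $\theta$ is fixed by $G_{K_n}$, so $\theta\in K_n$.

Let $\gamma\in G_K$ and $m\in\ZZ$, with $\gamma\zeta=\zeta^m$. For $\tau\in G_{K_n}$ we have $\chi(\gamma^{-1}\tau\gamma)=\chi(\tau)$, so
$$\tau(\gamma\alpha)=\gamma(\zeta^{\chi(\tau)}\alpha)=\zeta^{m\chi(\tau)}\gamma\alpha.$$
It follows that $b=\gamma\alpha/\alpha^m\in K_n^\times$. By taking logarithmic derivatives we get $\gamma\theta-m\theta=\partial b/b$, which has valuation $\geq-a-2$ by Lemma 2.1(ii). Then Lemma 2.2 gives $v(\theta)\geq-3a-5$.
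\end{proof}

\begin{corollary}
Let $L/K$ be a finite abelian extension and let $m\leq\delta(L/K)$ be an integer. If $x\in\N_{L/K}L^\times$ then $v(\partial x/x)\geq m-3a-7$.
\end{corollary}

\begin{proof}
If $x=\N_{L/K}y$ then $\partial x/x=\Tr_{L/K}(\partial y/y)$. By Theorem 2.4 we have $\partial y/y\in p^{-3a-7}\OO_L$. Since $p^{-m}\OO_L$ lies in the inverse different, $\Tr_{L/K}\OO_L\subseteq p^m\OO_K$.
\end{proof}

\section{Almost standard fields}

\begin{lemma}
Let $M$ be a complete discrete valuation field and let $k'\subseteq M$ be a complete subfield with perfect residue field, such that $e(M|k')=1$. If $k''/k'$ is finite then $e(Mk''|k'')=1$ and $f_\ins(Mk''/M)=1$.
\end{lemma}

\begin{proof}
The extension $k''/k'$ is an unramified extension followed by a totally ramified one. The unramified case is clear. In the totally ramified case a uniformizer of $k''$ is a root of an Eisenstein polynomial over $k'$, and this polynomial is still Eisenstein over $M$.
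\end{proof}

We use Epp's theorem [E], with the correction in [Ku], in the following form. {\em Let $k\subseteq K$ be complete discrete valuation fields of residue characteristic $p$. If every element of $\bigcap_nF_K^{p^n}$ is separable algebraic over $F_k$, then there is a finite extension $l/k$ with $e(Kl|l)=1$.}

The hypothesis holds when $k$ is the field of constants. By Lemma 3.1 we may enlarge $l$, so we take it Galois over $k$.

\begin{definition}
We fix a finite Galois extension $l/k$ with $e(Kl|l)=1$ and we put
$$q=f_\ins(Kl/K),\qquad s=\lceil\log_pe(l)\rceil.$$
\end{definition}

By Lemma 3.1, $q$ does not depend on $l$. Since $e(K)$ divides $e(Kl)=e(l)$, we have $e(K)\leq p^s$ and $v(e(K))\leq s$.

\begin{lemma}
Let $M/K$ be a finite unramified extension and let $I$ be the inertia group of $Ml/M$. We regard $I$ as a subgroup of $\Gal(l/k)$ and we put $k'=l^I$. Then $e(Ml|l)=1$, the extension $l/k'$ is totally ramified, and
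$$v(k'^\times)=q\cdot v(M^\times).$$
\end{lemma}

\begin{proof}
Since $Ml/Kl$ is unramified, $e(Ml|l)=1$ and $f_\ins(Ml/M)=q$. Let $M'=(Ml)^I$. Then $M'/M$ is unramified and $F_{Ml}/F_{M'}$ is purely inseparable of degree $q$. Hence $|I|=q\cdot e(Ml|M')$.

The group $I$ acts trivially on $F_l\subseteq F_{Ml}$, and $F_l$ is perfect. So $l/k'$ is totally ramified and $e(Ml|k')=|I|$. Since $k'\subseteq M'$, we get $e(M'|k')=q$. Finally, $v(M'^\times)=v(M^\times)$.
\end{proof}

\begin{corollary}
$K$ is almost standard if and only if $q=1$.
\end{corollary}

\begin{proof}
If $q=1$ we apply Lemma 3.2 with $M=K$. A uniformizer of $k'$ is then a uniformizer of the unramified extension $(Kl)^I$ of $K$.

Conversely, let $M/K$ be finite unramified, with a uniformizer $\pi$ algebraic over $k$. By Lemma 3.1, applied to $k(\pi)\subseteq M$, we have $f_\ins(Ml/M)=1$. Hence $q=1$.
\end{proof}

\section{Elements with small derivatives}

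The ghost components of a $p$-typical Witt vector $y=(y_0,y_1,\ldots)$ are
$$w_N(y)=\sum_{i=0}^Np^iy_i^{p^{N-i}}.$$
For every derivation $\partial$ we have
$$\partial w_N(y)=p^N\sum_{i=0}^Ny_i^{p^{N-i}-1}\partial y_i.\eqno(3)$$
The converse below is known from the theory of the de Rham--Witt complex (cf.\ [Il]). We include the proof.

\begin{lemma}
Let $C$ be a Cohen ring with residue field $F$, let $N\geq0$ and let $c\in C$. If $\partial c\in p^NC$ for every derivation $\partial$ of $C$, then $c=w_N(y)$ for some $y_0,\ldots,y_N\in C$.
\end{lemma}

\begin{proof}
We use induction on $N$. The case $N=0$ is trivial. Suppose that $c=w_N(y)$ and that $\partial c\in p^{N+1}C$ for all $\partial$. The partial derivatives with respect to a $p$-basis of $F$ lift to $C$, since $C$ is formally smooth over $\ZZ_p$. So by (3) we have, in $\Omega^1_F$,
$$\sum_{i=0}^N\bar y_i^{\,p^{N-i}-1}\,d\bar y_i=0.$$
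The Cartier operator sends $u^{p^j-1}du$ to $u^{p^{j-1}-1}du$ if $j\geq1$, and it kills $du$. By applying it $N$ times we get $d\bar y_0=0$. We then drop the first term and apply it $N-1$ times to get $d\bar y_1=0$, and so on.

Thus $y_i\equiv z_i^p\pmod p$ for some $z_i\in C$. It follows that $p^iy_i^{p^{N-i}}\equiv p^iz_i^{p^{N+1-i}}\pmod{p^{N+1}}$. Hence $c=w_{N+1}(z)$ for a suitable $z_{N+1}\in C$.
\end{proof}

\begin{lemma}
If $y_i,z_i\in K^\alg$ are integral and $v(y_i-z_i)\geq p^{-s}$ for $0\leq i\leq N$, then $v(w_N(y)-w_N(z))\geq N-s$.
\end{lemma}

\begin{proof}
If $b,c$ are integral and $v(b-c)\geq\rho$ then $v(b^p-c^p)\geq\min\{p\rho,\rho+1\}$. Starting with $\rho=p^{-s}$, after $s$ steps we reach $1$, and each further step adds $1$. Hence $v(y_i^{p^j}-z_i^{p^j})\geq j-s$ for all $j\geq0$. We take $j=N-i$.
\end{proof}

Ivanova [Iv] related almost standard two-dimensional local fields to the differentials of their local parameters. The next result is a quantitative statement of this kind, for arbitrary residue fields.

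\begin{proposition}
Let $M/K$ be a finite unramified extension and let $x\in M^\times$. If $v(\partial x/x)\geq2s+1$ for every derivation $\partial$ of $\OO_M$, then $v(x)\in q\cdot v(M^\times)$.
\end{proposition}

\begin{proof}
We use the notation of Lemma 3.2 and we put $N=2s+1$. We must prove that $v(x)\in v(k'^\times)$. After multiplying by a power of $p$ we may assume that $0\leq v(x)<1$.

Let $C$ be a Cohen ring of $\OO_{Ml}$ and let $W=W(F_l)\subseteq\OO_l$. The Teichm\"uller representative of $u\in F_l$ is the limit of $y_n^{p^n}$, where $y_n\in C$ lifts $u^{1/p^n}$. So $W\subseteq C$, and every derivation of $C$ kills $W$. Let $\varpi$ be a uniformizer of $l$. It is also a uniformizer of $Ml$, so
$$\OO_{Ml}=C\otimes_W\OO_l=\bigoplus_{0\leq j<e(l)}C\varpi^j.$$
We write $x=\sum_jc_j\varpi^j$ with $c_j\in C$.

Step 1: We prove that every $c_j$ has the form $w_N(y)$, with $y_i\in C$.

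Let $\partial$ be a derivation of $C$. We extend it to $\OO_{Ml}$ as $\partial\otimes1$. If $(\omega_i)$ is a basis of $\OO_{Ml}$ over $\OO_M$, then the restriction of $\partial$ to $\OO_M$ is $\sum_i\omega_i\partial_i$, where the $\partial_i$ are derivations of $\OO_M$. By hypothesis $\partial_ix\in p^N\OO_M$ for all $i$. Therefore $\sum_j(\partial c_j)\varpi^j=\partial x\in p^N\OO_{Ml}$, i.e.\ $\partial c_j\in p^NC$ for all $j$. Now we apply Lemma 4.1.

Step 2: We approximate $x$ by an element whose valuation lies in $v(k'^\times)$.

Let $\sigma\in I$. For every $y\in\OO_{Ml}$ we have $v(\sigma y-y)\geq1/e(l)\geq p^{-s}$. By Step 1 and Lemma 4.2 we get $v(\sigma c_j-c_j)\geq N-s$. Since $\sigma x=x$, this implies
$$v\Big(x-\sum_jc_j\sigma(\varpi)^j\Big)\geq N-s.$$
We take the average over $I$ and we put
$$x'=\frac1{|I|}\sum_jc_j\Tr_{l/k'}(\varpi^j).$$
As $|I|=e(l|k')$ divides $e(l)$, we have $v(|I|)\leq s$. Thus $v(x-x')\geq N-2s=1>v(x)$, so $v(x)=v(x')$.

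Since $l/k'$ is totally ramified, $k'$ contains $W[1/p]$. The element $x'$ lies in the compositum of $C[1/p]$ and $k'$. By Lemma 3.1, applied to $W[1/p]\subseteq C[1/p]$, this compositum has the same value group as $k'$.
\end{proof}

\section{Totally ramified extensions}

\begin{theorem}
If $L/K$ is a finite abelian extension and $\delta(L/K)\geq5s+8$, then $q$ divides $f_\ins(L/K)$.

In particular, if $K$ is not almost standard then every finite abelian extension $L/K$ with separable residue extension has $\delta(L/K)<5s+8$.
\end{theorem}

\begin{proof}
Let $M/K$ be the maximal unramified subextension of $L/K$. Then $\delta(L/M)=\delta(L/K)$ and $[F_L:F_M]=f_\ins(L/K)$. Also $v(e(M))=v(e(K))\leq s$.

Let $x$ be the norm to $M$ of a uniformizer of $L$. By Corollary 2.5, applied to $L/M$, for every derivation $\partial$ of $\OO_M$ we have
$$v(\partial x/x)\geq(5s+8)-3s-7=2s+1.$$
So $v(x)\in q\cdot v(M^\times)$ by Proposition 4.3. But $v(x)$ is $[F_L:F_M]$ times the positive generator of $v(M^\times)$. This proves the first statement. The second follows from Corollary 3.3.
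\end{proof}

For cyclic extensions we need a classical property of the upper ramification breaks [Ma]. {\em If $F_K$ is perfect and $u_1<\cdots<u_n$ are the upper breaks of a totally ramified cyclic extension of degree $p^n$, then $u_1\geq1$ and $u_{j+1}\geq\min\{pu_j,\,u_j+e(K)\}$.} By the class field theory of [S2], this reflects the inclusion $(U^u)^p\subseteq U^{\min\{pu,\,u+e(K)\}}$ between the higher unit groups.

\begin{lemma}
Let $t\geq0$ be an integer with $p^t\geq e(K)$. If $L/K$ is a totally ramified cyclic extension of degree $p^n$ then $\delta(L/K)\geq n-t-1$.
\end{lemma}

\begin{proof}
There is a complete extension of $K$ with the same uniformizer and with algebraically closed residue field. The Eisenstein polynomial defining $L$ stays Eisenstein over it, so the Galois group $G$ and the number $\delta$ do not change. Hence we may assume that $F_K$ is algebraically closed.

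Put $\rho_0=0$ and $\rho_j=u_j/e(K)$. Then $\rho_1\geq p^{-t}$ and $\rho_{j+1}\geq\min\{p\rho_j,\rho_j+1\}$. It follows that $\rho_j\geq j-t$ for all $j$. By [S1, IV, Proposition 4], written in the upper numbering,
$$\delta(L/K)=\frac1{e(K)}\int_{-1}^\infty\Big(1-\frac1{|G^u|}\Big)du\geq\sum_{j=1}^n(\rho_j-\rho_{j-1})(1-p^{j-n-1}).$$
The last sum equals $(1-p^{-1})\sum_{i=0}^{n-1}p^{-i}\rho_{n-i}$. Since $n-t-i\leq0$ for $i\geq n$, we get
$$\delta(L/K)\geq(1-p^{-1})\sum_{i\geq0}p^{-i}(n-t-i)=n-t-\frac1{p-1}.\qedhere$$
\end{proof}

\begin{lemma}
An almost standard field has a totally ramified $\ZZ_p$-extension.
\end{lemma}

\begin{proof}
Let $K^\ur$ be the maximal unramified extension of $K$. It has a uniformizer $\pi$ that is algebraic over $k$, and it contains $k_1=k(\pi)^\ur$. The field $k_1$ is discretely valued, with uniformizer $\pi$ and algebraically closed residue field. So $k_1(\mu_{p^\infty})/k_1$ is infinite and its finite layers are given by Eisenstein polynomials. These stay Eisenstein over $K^\ur$. Thus $K^\ur(\mu_{p^\infty})/K^\ur$ is infinite and all its finite layers are totally ramified.

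Let $\psi:G_K\to\ZZ_p$ be the logarithm of the cyclotomic character. It maps the inertia group onto $p^b\ZZ_p$ for some $b\geq0$, so $\psi\bmod p^b$ is unramified. By Artin--Schreier--Witt theory the maps
$$H^1(F_K,\ZZ/p^{n+1}\ZZ)\to H^1(F_K,\ZZ/p^n\ZZ)$$
are surjective. Hence there is an unramified character $\psi_0:G_K\to\ZZ_p$ with $\psi_0\equiv\psi\pmod{p^b}$.

The character $p^{-b}(\psi-\psi_0)$ maps the inertia group onto $\ZZ_p$. If $L_n$ is the $n$th layer of the $\ZZ_p$-extension it defines, then $L_nK^\ur/K^\ur$ is a subextension of degree $p^n$ of $K^\ur(\mu_{p^\infty})/K^\ur$. So $e(L_n|K)=p^n$.
\end{proof}

\begin{theorem}
The following are equivalent:

(i) $K$ is almost standard.

(ii) $K$ has a totally ramified $\ZZ_p$-extension.

(iii) $K$ has a totally ramified cyclic extension of degree $p^n$ for every $n$.

(iv) $K$ has a totally ramified cyclic extension of degree $p^n$ for some $n\geq6s+9$.
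\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Lemma 5.3, and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial. If $L/K$ is as in (iv) then Lemma 5.2, with $t=s$, gives $\delta(L/K)\geq5s+8$. Since $F_L=F_K$, we get (i) from Theorem 5.1.
\end{proof}

\begin{corollary}
If $F_K$ is separably closed and $e(K|k)>1$, then $K$ has no totally ramified cyclic extension of degree $p^n$ with $n>6s+8$. Thus Kurihara's conjecture holds for $K$.
\end{corollary}

\begin{proof}
$K$ has no proper unramified extension, and $k$ is algebraically closed in $K$. So $K$ is almost standard only if $e(K|k)=1$.
\end{proof}

{\bf Remark.} For fields of type II, Epp's theorem is not needed. Let $t=\lceil\log_pe(K)\rceil$ and let $\partial$ send a uniformizer to a unit. Then $v(\partial x/x)<0$ for every uniformizer $x$. By Corollary 2.5 and Lemma 5.2, a totally ramified cyclic extension of degree $p^n$ has $n\leq4t+7$. This bound is logarithmic in $e(K)$, whereas the one in [K2, \S 12.2] is at least $2e(K)/(p-1)$.

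\section{Examples}

In this section $E$ is the completion of $\QQ_p(T)$ for the Gauss valuation, so that $e(E)=1$ and $F_E=\FF_p(T)$. All the fields $K$ below are totally ramified over $E$, so $\kappa=\FF_p$. We will use the following observation. If $M$ contains a finite totally ramified extension $k'$ of $\QQ_p$, $e(M|k')=1$ and $\bigcap_nF_M^{p^n}=\FF_p$, then $k'$ is the field of constants of $M$.
\medskip

{\bf Tame counterexamples to the conjecture}

Suppose that $m=e(K|k)$ is prime to $p$. A uniformizer of $k$ has the form $u\pi^m$, with $u$ a unit and $\pi$ a uniformizer of $K$. Then $K(u^{1/m})/K$ is unramified and its uniformizer $u^{1/m}\pi$ is algebraic over $k$. So $K$ is almost standard, and it is a counterexample as soon as $m>1$.

For instance, let $K=E((pT)^{1/m})$, with $m>1$ prime to $p$. If $d=[k:\QQ_p]$ then $d\mid m$ and $k$ contains a $d$th root of $\varepsilon p$ for some $\varepsilon\in\ZZ_p^\times$. So $T/\bar\varepsilon$ is a $d$th power in $\FF_p(T)$, which forces $d=1$. Hence $e(K|k)=m$.
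\medskip

{\bf A counterexample with $e(K|k)=p$}

Let $E'/E$ be the unramified cyclic extension with residue field $\FF_p(Y)$, where $Y^p-Y=T$. Let $l/\QQ_p$ be totally ramified and cyclic of degree $p$. Then $\Gal(E'l/E)\cong(\ZZ/p\ZZ)^2$. We take for $K$ a subextension of degree $p$ other than $E'$ and $El$.

The extension $E'l=KE'$ is unramified over $K$. So $e(K)=p$ and $K$ is almost standard. The field of constants of $E'l$ is $l$, and $l\not\subseteq K$. Hence $k=\QQ_p$ and $e(K|k)=p$. By Theorem 5.4, $K$ has a totally ramified $\ZZ_p$-extension.
\medskip

{\bf A field of type I that is not almost standard}

Let $K=E(\pi)$ with $\pi^p=p(1+pT)$. For every derivation $\partial$ of $\OO_K$ we have $\partial\pi=p\pi^{1-p}\partial T$, which is not a unit. So $K$ is of type I, and the bound of [K1] does not apply.

Let $\varpi^p=p$ and $z=(\pi-\varpi)/\varpi^2$. From $(1+\varpi z)^p=1+pT$ we see that $z$ is integral and $\bar z^p=T$. Since we may assume that $\varpi\in l$, we get $q>1$. By Theorem 5.4 the totally ramified cyclic $p$-extensions of $K$ have bounded degree.
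\medskip

{\bf The size of the bound}

Let $n\geq1$, let $\varpi$ be a uniformizer of $k_1=\QQ_p(\mu_{p^n})$ and let $K=Ek_1(\pi)$, with $\pi^p=\varpi T$. Put $l=k_1(\varpi^{1/p})$. Then $Kl=El(T^{1/p})$ has residue field $\FF_p(T^{1/p})$ and $e(Kl|l)=1$. So the field of constants of $Kl$ is $l$. Since $l\not\subseteq K$, we get $k=k_1$ and $q=e(K|k)=p$.

Now $e(l)=p^n(p-1)$, so $s\leq n+1$. The extension $K(\pi^{1/p^n})/K$ is totally ramified and cyclic of degree $p^n$, with $n\geq s-1$. Hence the bound $6s+8$ has the right order of growth in $s$, and it cannot be replaced by a function of $p$ and $e(K|k)$ alone.
\bigskip

{\bf References}
\smallskip

[E] H. P. Epp, ``Eliminating wild ramification'', Invent. Math. 19, 235--249 (1973).

[Il] L. Illusie, ``Complexe de de Rham--Witt et cohomologie cristalline'', Ann. Sci. \'Ecole Norm. Sup. (4) 12, 501--661 (1979).

[Iv] O. Yu. Ivanova, ``On a connection between Kurihara's classification and the theory of elimination of ramification'', St. Petersburg Math. J. 24 (2013).

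[K1] M. Kurihara, ``On two types of complete discrete valuation fields'', Compositio Math. 63, 237--257 (1987).

[K2] M. Kurihara, ``Two types of complete discrete valuation fields'', in: Invitation to higher local fields, Geom. Topol. Monogr. 3, Part I, Section 12 (2000). arXiv:math/0012143.

[Ku] F.-V. Kuhlmann, ``A correction to Epp's paper `Elimination of wild ramification'\,'', Invent. Math. 153, 679--681 (2003).

[KZ] M. V. Koroteev, I. B. Zhukov, ``Elimination of wild ramification'', St. Petersburg Math. J. 11 (2000).

[Ma] M. A. Marshall, ``Ramification groups of abelian local field extensions'', Canad. J. Math. 23, 271--281 (1971).

[Mi] H. Miki, ``On $\ZZ_p$-extensions of complete $p$-adic power series fields and function fields'', J. Fac. Sci. Univ. Tokyo Sect. IA Math. 21, 377--393 (1974).

[S1] J.-P. Serre, ``Local Fields'', Graduate Texts in Mathematics 67, Springer (1979).

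[S2] J.-P. Serre, ``Sur les corps locaux \`a corps r\'esiduel alg\'ebriquement clos'', Bull. Soc. Math. France 89, 105--154 (1961).

[T] J. Tate, ``$p$-divisible groups'', in: Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 158--183 (1967).

\end{document}
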